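\documentclass[10pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Bounded chromatic number of $3$-graphs with no generalized triangle\\ and large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the chromatic threshold of the generalized triangle $F_5=\{abc,abd,cde\}$ is $\frac{6}{49}$. This settles a problem left open by Balogh, Butterfield, Hu, Lenz, and Mubayi (2016), who placed the threshold between $\frac{6}{49}$ and $\frac{\sqrt{41}-5}{8}$. The threshold is attained: there is an absolute constant $K$ such that all $n$-vertex $F_5$-free $3$-graphs with minimum degree at least $\frac{6}{49}\binom n2$ are $K$-colorable. For $0<\gamma<1$ and large $n$, minimum degree at least $\frac{3}{49}n^2-n^{2-\gamma}$ still forces chromatic number at most $\max\{K,3/\gamma\}$, and the order $1/\gamma$ is best possible.

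We also describe the $F_5$-free $3$-graphs with minimum degree at least $\frac{3}{49}n^2-f$ and chromatic number greater than $K$, provided that $f/n^2$ is small. Apart from $O(f/n)$ vertices, they are $3$-partite with parts in approximate ratio $3:3:1$, and the exceptional vertices map homomorphically to a Kneser hypergraph. The passage from approximate to exact structure carries over to hypergraphs the approach of Li and Li to triangle-free graphs of minimum degree close to $\frac n3$.
\end{abstract}

\section{Introduction}\label{sec:intro}
In 1973, Erd\H{o}s and Simonovits \cite{ES} asked how large the minimum degree of a triangle-free graph must be in order to bound its chromatic number. A construction of Hajnal, built on Kneser graphs, shows that $(\frac13-\e)n$ is not enough. Thomassen \cite{Tho} proved that $(\frac13+\e)n$ is enough, and Brandt and Thomass\'e \cite{BT} showed that four colors suffice as soon as the minimum degree exceeds $\frac n3$. Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris \cite{ABGKM} later determined the corresponding threshold for every forbidden graph, and stability versions were obtained in \cite{KLS}. Recently, Li and Li \cite{LL} proved that minimum degree exactly $\frac n3$ also forces $4$-colorability. They showed further that the chromatic number stays bounded at minimum degree $\frac n3-n^{1-\gamma}$, because near the threshold it is carried by a small subgraph of a Kneser graph.

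For $3$-uniform hypergraphs, or \emph{$3$-graphs}, the classical counterpart of the triangle is the \emph{generalized triangle} $F_5$, with vertices $a,b,c,d,e$ and edges $abc$, $abd$, $cde$. Bollob\'as \cite{Bol} proved the analogue of Mantel's theorem for \emph{cancellative} $3$-graphs, in which no edge contains the symmetric difference of two other edges. Frankl and F\"uredi \cite{FF} showed that for large $n$ it is enough to forbid $F_5$, and Keevash and Mubayi \cite{KM} proved stability. Liu, Ren, and Wang \cite{LRW} found the analogue of the Andr\'asfai--Erd\H{o}s--S\'os theorem: for large $n$, an $F_5$-free $3$-graph with minimum degree greater than $\frac{4}{45}n^2$ is $3$-partite.

The study of the Erd\H{o}s--Simonovits question for hypergraphs was begun by Balogh, Butterfield, Hu, Lenz, and Mubayi \cite{BBHLM}. The \emph{chromatic number} $\chi(G)$ of a $3$-graph $G$ is the least number of colors in a vertex coloring with no monochromatic edge. The \emph{minimum degree} $\delta(G)$ is the least number of edges through a vertex. The \emph{chromatic threshold} $\delta_\chi(F)$ is the infimum of all $c\geq0$ such that the $F$-free $3$-graphs $G$ with $\delta(G)\geq c\binom{|V(G)|}{2}$ have bounded chromatic number. The hypergraphs with threshold $0$ have recently been characterized \cite{zero}. Aiming at a hypergraph version of Thomassen's theorem, the authors of \cite{BBHLM} proved
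\[
0.1224\ldots=\frac{6}{49}\leq\delta_\chi(F_5)\leq\frac{\sqrt{41}-5}{8}=0.1753\ldots
\]
and left the following problem open.

\begin{problem}[\cite{BBHLM}]\label{problem1}
Determine the chromatic threshold of the generalized triangle.
\end{problem}

To our knowledge, neither bound has been improved since. We solve Problem~\ref{problem1} by showing that the lower bound is the truth. In fact, the chromatic number is bounded at the threshold itself.

\begin{theorem}\label{thm-main}
We have $\delta_\chi(F_5)=\frac{6}{49}$. Moreover, there is an absolute constant $K$ such that every $n$-vertex $F_5$-free $3$-graph with minimum degree at least $\frac{6}{49}\binom n2$ is $K$-colorable.
\end{theorem}

The next two theorems describe what happens just below the threshold. The first is a quantitative form of the construction in \cite{BBHLM}.

\begin{theorem}\label{thm-lower}
Fix an integer $t\geq1$. For all sufficiently large $n$, there is an $n$-vertex $F_5$-free $3$-graph with chromatic number greater than $t$ and minimum degree at least $\frac{3}{49}n^2-O\bigl(n^{2-1/(4t+7)}\bigr)$.
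\end{theorem}

\begin{theorem}\label{thm-below}
Let $0<\gamma<1$ and let $n$ be sufficiently large in terms of $\gamma$. Every $n$-vertex $F_5$-free $3$-graph with minimum degree at least $\frac{3}{49}n^2-n^{2-\gamma}$ has chromatic number at most $\max\{K,\lfloor 3/\gamma\rfloor\}$, where $K$ is an absolute constant.
\end{theorem}

Thus, as $\gamma\to0$, the largest chromatic number permitted by the deficiency $n^{2-\gamma}$ has order $1/\gamma$.

To state our structural result we need some notation. Let $G$ be a $3$-graph. The \emph{link} $L(v)$ of a vertex $v$ is the set of pairs $ab$ such that $vab$ is an edge. The \emph{shadow} $S$ of $G$ is the graph on $V(G)$ formed by all pairs that lie in an edge, and $N_S(v)$ and $d_S(v)$ denote the neighborhood and degree of $v$ in $S$. We regard a set of pairs $Q$ as a graph with $|Q|$ edges, and write $Q[X]$ for the pairs of $Q$ inside $X$. For disjoint sets $X$ and $Y$, we write $X\times Y$ for the set of unordered pairs with one vertex in each. A \emph{homomorphism} of $3$-graphs is a map of vertices taking edges to edges.

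For an integer $N$ and a real $k>0$, the \emph{Kneser hypergraph} $KG^3(N,k)$ has as vertices the subsets of $[N]=\{1,\dots,N\}$ with at least $k$ elements. Its edges are the triples of pairwise disjoint sets. (The usual definition keeps only the sets of size $\lceil k\rceil$; the two versions admit homomorphisms to each other.)

\begin{theorem}\label{thm-structure}
There are absolute constants $K$ and $\e_0>0$ with the following property. Let $0\leq f\leq\e_0n^2$, and let $G$ be an $n$-vertex $F_5$-free $3$-graph with $\delta(G)\geq\frac{3}{49}n^2-f$ and $\chi(G)>K$. Then there is a partition $V(G)=U\cup W\cup R\cup Z$ such that
\begin{enumerate}[(i)]
\item $\bigl||U|-\frac37n\bigr|+\bigl||W|-\frac37n\bigr|+|Z|\leq 60f/n$;
\item each edge has at most one vertex in $U$ and at most one in $W$, and each edge meeting $R$ meets both $U$ and $W$;
\item $G[Z]$ admits a homomorphism to $KG^3(N,\frac N3-70f)$, where $N=|U||W|$.
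\end{enumerate}
\end{theorem}

We use two ideas. The first, which has a parallel in \cite{LL}, is to extract from a hard-to-color graph a bounded set of vertices whose neighborhoods overlap very little, and then to count. The second, taken from \cite{LL}, is to balance the degrees in the large parts against the degrees in the exceptional set, until only a small Kneser subgraph remains. In \cite{LL} the bounded set is supplied by the strong Brandt--Thomass\'e theorem of \L uczak, Polcyn, and Reiher. We know of no such theorem for $3$-graphs, and use instead a single edge whose three vertices have statistically similar links (Lemma~\ref{lem-witness}). The main new step is to show that the vertices covered by these three links induce an almost triangle-free subgraph of the shadow.

In Section~\ref{sec:approx} we obtain an approximate version of Theorem~\ref{thm-structure}. Section~\ref{sec:kneser} relates $F_5$-free $3$-graphs to Kneser hypergraphs in both directions and contains the proof of Theorem~\ref{thm-structure}. In Section~\ref{sec:threshold} we deduce Theorems~\ref{thm-lower}, \ref{thm-main}, and~\ref{thm-below}. We close with some remarks and open problems.

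\section{The approximate structure}\label{sec:approx}
When $G$ runs through a sequence of $3$-graphs, we write $n=|V(G)|$. Every term $o(\cdot)$ refers to the limit along the sequence and is uniform over the vertices involved. Assertions are meant for all but finitely many members of the sequence. Our aim in this section is the following theorem.

\begin{theorem}\label{thm-approx}
Let $G$ run through a sequence of $F_5$-free $3$-graphs with $\chi(G)\to\infty$ and $\delta(G)\geq(\frac{3}{49}-o(1))n^2$. Then there is a partition $V(G)=U\cup W\cup J$ such that
\begin{enumerate}[(a)]
\item $U$ and $W$ are independent in the shadow, and each has order $(\frac37+o(1))n$;
\item every $v\in J$ satisfies $|L(v)\cap(U\times W)|\geq(\frac{3}{49}-o(1))n^2$;
\item all but $o(n)$ vertices $v\in J$ satisfy $|(U\times W)\setminus L(v)|=o(n^2)$.
\end{enumerate}
\end{theorem}

\subsection{Three lemmas}
The first lemma is the standard passage from $F_5$-free to cancellative $3$-graphs; compare \cite{FF,KM}. Let $G'$ consist of those edges of $G$ each of whose three pairs lies in at least three edges of $G$. We write $L'(v)$ for the link of $v$ in $G'$. The letter $S$ always denotes the shadow of $G$ itself.

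\begin{lemma}\label{lem-links}
Let $G$ be an $n$-vertex $F_5$-free $3$-graph.
\begin{enumerate}[(i)]
\item If $cde$ is an edge, then every pair in $L(c)\cap L(d)$ contains $e$. Hence $|L(c)\cap L(d)|\leq n$ for all $cd\in S$.
\item At most $n^2$ edges of $G$ lie outside $G'$, and $L'(c)\cap L'(d)=\emptyset$ for all $cd\in S$.
\item For every vertex $v$, each triangle of $S$ contains at most one pair of $L'(v)$. In particular, $L'(v)$ is triangle-free.
\end{enumerate}
\end{lemma}
\begin{proof}
If $ab\in L(c)\cap L(d)$ avoids $e$, then $abc$, $abd$, $cde$ form a copy of $F_5$. This proves (i).

The pairs lying in at most two edges account for at most $2\binom n2$ edges. Suppose that $abc$ and $abd$ are edges of $G'$ and that $cde$ is an edge of $G$. By (i) we may assume that $e=a$, so $ac\in L(b)\cap L(d)$. Since $bd$ lies in at least three edges, there is an edge $bde'$ with $e'\notin\{a,c\}$. This contradicts (i) and proves (ii).

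Finally, if $pc,pd\in L'(v)$ and $cd\in S$, then $pv\in L'(c)\cap L'(d)$, contrary to (ii).
\end{proof}

For an edge $x_1x_2x_3$, put
\[
\Gamma(x_1x_2x_3)=L(x_1)\cup L(x_2)\cup L(x_3),\qquad
M(x_1x_2x_3)=N_S(x_1)\cup N_S(x_2)\cup N_S(x_3).
\]
A neighbor of $x_1$ has a link that almost avoids $L(x_1)$. The next lemma finds an edge for which such a link usually avoids $L(x_2)$ and $L(x_3)$ as well. Coloring vertices by their densities with respect to a regular partition goes back to \L uczak \cite{Luc}. For us a low-rank approximation in the spirit of Frieze and Kannan \cite{FK} is enough.

\begin{lemma}\label{lem-witness}
For every $\e>0$ there is a constant $C(\e)$ with the following property. Let $G$ be an $n$-vertex $F_5$-free $3$-graph, and let $A\subseteq V(G)$ satisfy $\chi(G[A])>C(\e)$. Then $A$ contains an edge $x_1x_2x_3$ such that
\[
\sum_{a\in A\cap M(x_1x_2x_3)}|L(a)\cap\Gamma(x_1x_2x_3)|\leq\e|A|n^2.
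\]
\end{lemma}
\begin{proof}
Set $\zeta=\e/6$, $t=\lceil\zeta^{-2}\rceil$, and $C(\e)=\max\{\lceil2/\zeta\rceil^t,3/\zeta\}$. Let $\ell_x$ be the indicator vector of $L(x)$, indexed by all pairs of vertices, and let $B$ be the matrix with rows $\ell_a$ for $a\in A$. Choose an orthonormal eigenbasis $v_1,v_2,\dots$ of $B^{\mathsf T}B$, with eigenvalues $\mu_1\geq\mu_2\geq\dots\geq0$. Taking the trace gives $\sum_k\mu_k\leq|A|n^2$, so $\mu_k\leq\zeta^2|A|n^2$ for $k>t$.

Each number $\langle v_k,\ell_x\rangle$ lies in $[-n,n]$. Split this range into $\lceil2/\zeta\rceil$ intervals of length at most $\zeta n$, and color $x\in A$ by recording which interval contains $\langle v_k,\ell_x\rangle$ for each $k\leq t$. Some edge $x_1x_2x_3$ in $A$ is monochromatic. For $i<j$, the vector $h_{ij}=\ell_{x_i}-\ell_{x_j}$ has norm at most $n$, and hence
\[
\|Bh_{ij}\|_2^2=\sum_k\mu_k\langle v_k,h_{ij}\rangle^2\leq|A|n^2\cdot\zeta^2n^2+\zeta^2|A|n^2\cdot n^2 .
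\]
By the Cauchy--Schwarz inequality, $\|Bh_{ij}\|_1\leq\sqrt2\,\zeta|A|n^2$.

The entry of $Bh_{ij}$ at $a$ equals $|L(a)\cap L(x_i)|-|L(a)\cap L(x_j)|$. If $a\in A\cap M(x_1x_2x_3)$, then one of the three numbers $|L(a)\cap L(x_i)|$ is at most $n$ by Lemma~\ref{lem-links}(i). Therefore
\[
|L(a)\cap\Gamma(x_1x_2x_3)|\leq3n+\sum_{i<j}|(Bh_{ij})_a|.
\]
Since $n>C(\e)\geq3/\zeta$, summing over $a$ gives at most $(1+3\sqrt2)\zeta|A|n^2\leq\e|A|n^2$.
\end{proof}

The third lemma concerns graphs. It says that in a dense $K_4$-free graph, a subgraph that uses at most one edge of each triangle cannot join a typical triangle to nearly all vertices.

\begin{lemma}\label{lem-triangles}
Let $F$ be a $K_4$-free graph on $m$ vertices that contains a triangle. Then there are a number $\beta\geq0$ and a nonempty family $\T$ of triangles of $F$ such that
\begin{equation}\label{eq-edges}
|F|\leq\frac{m^2}{3}-\frac34\Bigl(\frac m3-\beta\Bigr)^2+\frac m4,
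\end{equation}
and such that every subgraph $T\subseteq F$ with at most one edge in each triangle of $F$ satisfies
\begin{equation}\label{eq-cover}
\frac{1}{|\T|}\sum_{\tau\in\T}\sum_{u\in\tau}d_T(u)\leq m-\beta.
\end{equation}
\end{lemma}
\begin{proof}
Let $F^*$ be a nonempty induced subgraph of $F$ maximizing $2\delta(F^*)-|V(F^*)|$, and let $\beta$ be the larger of this maximum and $0$. Tur\'an's theorem gives $\delta(F^*)\leq\frac23|V(F^*)|$, so $3\beta\leq m$. Every induced subgraph on $i\geq1$ vertices has a vertex of degree at most $(i+\beta)/2$. Deleting such vertices until $3\beta$ remain, and then applying Tur\'an's theorem, we get
\[
|F|\leq3\beta^2+\sum_{i=3\beta+1}^{m}\frac{i+\beta}{2}\leq\frac{m^2}{4}+\frac{\beta m}{2}-\frac{3\beta^2}{4}+\frac m4 .
\]
This is \eqref{eq-edges}.

For any triangle $\tau$ of $F$, a vertex has at most one $T$-neighbor in $\tau$. Say that a vertex \emph{misses} $\tau$ if it has none. Then $\sum_{u\in\tau}d_T(u)$ equals $m$ minus the number of vertices missing $\tau$. If $\beta=0$, we may therefore let $\T$ consist of any one triangle.

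Assume that $\beta\geq1$, and let $\T$ be the family of all triangles of $F^*$. The graph $F^*$ has an edge, and each of its edges lies in at least $\beta$ members of $\T$. Write each $\tau'\in\T$ as $\{p,a,b\}$ with $pa,pb\notin T$. Then $p$ misses every triangle $\tau=\{a,b,c\}\in\T$ through $ab$. Indeed, either $c=p$, or $pc\notin F$ because $F$ is $K_4$-free. In this way $\tau'$ yields at least $\beta$ pairs $(\tau,p)$ such that $p$ misses $\tau$. The pair $(\tau,p)$ determines $\tau'$, since $\tau'$ consists of $p$ and its $F$-neighbors in $\tau$. Hence there are at least $\beta|\T|$ such pairs, and \eqref{eq-cover} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-approx}}
Let $V^*$ be the set of vertices $v$ with $|L(v)\setminus L'(v)|\leq n^{3/2}$. By Lemma~\ref{lem-links}(ii), at most $3\sqrt n$ vertices lie outside $V^*$.

Apply Lemma~\ref{lem-witness} with $A=V(G)$ and with $\e$ tending to $0$ slowly enough. We obtain an edge $x_1x_2x_3$ for which the sets $\Gamma_0=\Gamma(x_1x_2x_3)$ and $M_0=M(x_1x_2x_3)$ satisfy $\sum_{a\in M_0}|L(a)\cap\Gamma_0|\leq\e n^3$. Note that $\Gamma_0\subseteq S[M_0]$, and that $|\Gamma_0|\geq3\delta(G)-3n$ by Lemma~\ref{lem-links}(i). Let $M$ be the set of vertices $a\in M_0\cap V^*$ with $|L(a)\cap\Gamma_0|\leq\sqrt\e\,n^2$, and let $\Gamma=\Gamma_0[M]$. Since $|M_0\setminus M|=o(n)$, we have
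\begin{equation}\label{eq-setup}
\Gamma\subseteq S[M],\qquad|\Gamma|\geq\Bigl(\frac{9}{49}-o(1)\Bigr)n^2,\qquad
|L'(u)\setminus\Gamma|\geq\Bigl(\frac{3}{49}-o(1)\Bigr)n^2\quad\text{for all }u\in M.
\end{equation}
Put $Y=V(G)\setminus M$, $m=|M|$, and $\rho=|Y|$. We now determine the graph $S[M]$. When proving a claim by contradiction, we pass to a subsequence on which it fails.

The first claim rests on the inequality of Liu and Mubayi \cite{LM} between the sizes of a cancellative $3$-graph and its shadow. We reprove it because we need the case of near equality.

\begin{claim}\label{claim-K4}
The graph $S[M]$ is $K_4$-free.
\end{claim}
\begin{proof}
Suppose that $u_1,\dots,u_4$ span a $K_4$ in $S[M]$, and write $|S|=\sigma n^2$. By Lemma~\ref{lem-links}(ii), the sets $\Gamma$ and $L'(u_i)\setminus\Gamma$, for $i\in[4]$, are pairwise disjoint subsets of $S$. Hence \eqref{eq-setup} gives $\sigma\geq\frac37-o(1)$.

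Let $g(v)=1-d_S(v)/n>0$, so that $\frac1n\sum_vg(v)=1-2\sigma$. For a pair $e\in S$, the set $I_e=\{v:e\in L'(v)\}$ is independent in $S$ by Lemma~\ref{lem-links}(ii). Thus $|I_e|\leq ng(v)$ for each $v\in I_e$, and consequently $\sum_{v\in I_e}1/g(v)\leq n$. Summing this first over $e\in S$ and then over $e\in S\setminus\Gamma$, we obtain
\begin{equation}\label{eq-harmonic}
\Bigl(\frac{3}{49}-o(1)\Bigr)\frac1n\sum_{v\in V^*}\frac{1}{g(v)}\leq\sigma,
\qquad
\Bigl(\frac{3}{49}-o(1)\Bigr)\frac1n\sum_{v\in M}\frac{1}{g(v)}\leq\sigma-\frac{9}{49}+o(1).
\end{equation}
By the Cauchy--Schwarz inequality, the first of these implies $\sigma(1-2\sigma)\geq\frac{3}{49}-o(1)$. The function $\sigma(1-2\sigma)$ is strictly decreasing for $\sigma\geq\frac14$ and equals $\frac{3}{49}$ at $\frac37$. Hence $\sigma=\frac37+o(1)$, and we have
\[
\frac1n\sum_{v\in V^*}\frac1{g(v)}\leq7+o(1),\qquad
\frac1n\sum_{v\in M}\frac1{g(v)}\leq4+o(1),\qquad
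\frac1n\sum_{v\in V^*}g(v)\leq\frac17+o(1).
\]
Expanding the square gives $\frac1n\sum_{v\in V^*}(1-7g(v))^2/g(v)\leq7-14+7+o(1)=o(1)$. Therefore
\[
\Bigl(\frac1n\sum_{v\in V^*}\Bigl|\frac1{g(v)}-7\Bigr|\Bigr)^2
\leq\Bigl(\frac1n\sum_{v\in V^*}\frac{(1-7g(v))^2}{g(v)}\Bigr)\Bigl(\frac1n\sum_{v\in V^*}\frac1{g(v)}\Bigr)=o(1).
\]
Since $M\subseteq V^*$, it follows that $7m/n\leq4+o(1)$. But then $|\Gamma|\leq m^2/2\leq(\frac{8}{49}+o(1))n^2$, contrary to \eqref{eq-setup}.
\end{proof}

\begin{claim}\label{claim-K3}
The graph $S[M]$ is triangle-free.
\end{claim}
\begin{proof}
Suppose not. By Claim~\ref{claim-K4}, we may apply Lemma~\ref{lem-triangles} to $F=S[M]$ and obtain $\beta$ and $\T$. For $y\in Y$, let $T_y=L'(y)[M]$. By Lemma~\ref{lem-links}(iii), each $T_y$ satisfies \eqref{eq-cover}.

Fix $\tau\in\T$. The set $\Gamma$ and the three sets $L'(u)\setminus\Gamma$ with $u\in\tau$ are pairwise disjoint subsets of $S$. Together they contain at most $|F|$ pairs inside $M$ and at most $\rho^2/2$ pairs inside $Y$. Moreover, $\Gamma$ contains no pair of $M\times Y$, while $L'(u)$ contains exactly $\sum_{y\in Y}d_{T_y}(u)$ such pairs. By \eqref{eq-setup},
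\[
\Bigl(\frac{18}{49}-o(1)\Bigr)n^2\leq|F|+\sum_{y\in Y}\sum_{u\in\tau}d_{T_y}(u)+\frac{\rho^2}{2}.
\]
Average this over $\tau\in\T$ and write $\theta=\frac m3-\beta$. Using \eqref{eq-edges}, \eqref{eq-cover}, and $\rho\theta-\frac34\theta^2\leq\frac13\rho^2$, we get
\[
\Bigl(\frac{18}{49}-o(1)\Bigr)n^2\leq\frac{m^2}{3}-\frac34\theta^2+\rho\Bigl(\frac{2m}{3}+\theta\Bigr)+\frac{\rho^2}{2}
\leq\frac{(m+\rho)^2}{3}+\frac{\rho^2}{2}=\frac{n^2}{3}+\frac{\rho^2}{2}.
\]
Thus $\rho^2\geq(\frac{10}{147}-o(1))n^2$. As $\frac{10}{147}>0.068>0.26^2$, we have $m<0.74n$. Tur\'an's theorem now gives $|\Gamma|\leq m^2/3<0.183n^2$. This contradicts \eqref{eq-setup}, because $\frac{9}{49}>0.1836$.
\end{proof}

\begin{claim}\label{claim-bipartite}
There is a partition $M=V_1\cup V_2$ with $|V_1|,|V_2|=(\frac37+o(1))n$ such that, for $\{i,j\}=\{1,2\}$, the link of every vertex of $V_i$ contains all but $o(n^2)$ pairs of $V_j\times Y$.
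\end{claim}
\begin{proof}
By Claim~\ref{claim-K3} and Mantel's theorem, $|\Gamma|\leq m^2/4$. Hence $m\geq(\frac67-o(1))n$ and $\rho\leq(\frac17+o(1))n$.

Fix $u\in M$, and put $B=N_S(u)\cap M$ and $b=|B|$. The graph $L'(u)$ is triangle-free, its edges lie inside $B\cup Y$, and by Claim~\ref{claim-K3} none of them lies inside $B$. Let $t$ be the size of a maximum matching in $L'(u)[Y]$. The two ends of a matching edge have disjoint neighborhoods in $L'(u)$. It follows that $L'(u)$ has at most $b(\rho-t)$ edges in $B\times Y$ and at most $t\rho$ edges inside $Y$. Thus
\begin{equation}\label{eq-link}
\Bigl(\frac{3}{49}-o(1)\Bigr)n^2\leq|L'(u)|\leq b(\rho-t)+t\rho=b\rho-t(b-\rho).
\end{equation}
If $b\leq\rho$, then $b(\rho-t)+t\rho\leq\rho^2\leq(\frac1{49}+o(1))n^2$, which is impossible. So $b>\rho$ and $b\rho\geq(\frac{3}{49}-o(1))n^2$. In particular, $b\geq(\frac37-o(1))n$ for every $u\in M$.

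By Mantel's theorem, some $u\in M$ has $b\leq m/2$, and hence $m(n-m)\geq(\frac{6}{49}-o(1))n^2$. Together with $m\geq(\frac67-o(1))n$, this gives $m=(\frac67+o(1))n$. So the triangle-free graph $S[M]$ has minimum degree at least $(\frac12-o(1))m>\frac25m$. By the theorem of Andr\'asfai, Erd\H{o}s, and S\'os \cite{AES}, it is bipartite. Its parts $V_1$ and $V_2$ both have order $(\frac37+o(1))n$, by the degree condition.

For $u\in V_i$ we now have $B\subseteq V_j$, $b=(\frac37+o(1))n$, and $\rho=(\frac17+o(1))n$. Hence \eqref{eq-link} forces $t=o(n)$, so only $o(n^2)$ edges of $L'(u)$ lie inside $Y$. The others lie in $V_j\times Y$, a set of $(\frac{3}{49}+o(1))n^2$ pairs. The claim follows.
\end{proof}

It remains to classify all vertices of $G$. By Claim~\ref{claim-bipartite} and averaging, there is a set $V_3\subseteq Y$ with $|Y\setminus V_3|=o(n)$ such that the link of each vertex of $V_3$ contains all but $o(n^2)$ pairs of $V_1\times V_2$. For $\{i,j,k\}=\{1,2,3\}$, put $P_i=V_j\times V_k$. Then the link of each vertex of $V_i$ contains all but $o(n^2)$ pairs of $P_i$. By Lemma~\ref{lem-links}(i), each $V_i$ is independent in $S$. Hence only $o(n^2)$ pairs of $S$ lie outside $P_1\cup P_2\cup P_3$.

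Let $v$ be any vertex. Its link is a subset of $S$ with at least $(\frac{3}{49}-o(1))n^2$ pairs, so it meets some $P_i$. Then $v$ has an $S$-neighbor in $V_j$ and an $S$-neighbor in $V_k$. By Lemma~\ref{lem-links}(i), $L(v)$ has only $o(n^2)$ pairs in $P_j\cup P_k$. Therefore $|L(v)\setminus P_i|=o(n^2)$, and this property determines $i$.

Let $U$, $W$, and $J$ be the sets of vertices with $i=1$, $2$, and $3$, respectively. They contain $V_1$, $V_2$, and $V_3$, and so differ from these sets by $o(n)$ vertices. This gives (b), (c), and the orders in (a). Finally, $|P_1|=(\frac{3}{49}+o(1))n^2$, so the link of each vertex of $U$ contains all but $o(n^2)$ pairs of $P_1$. By Lemma~\ref{lem-links}(i), $U$ is independent in $S$. The same argument applies to $W$. This proves Theorem~\ref{thm-approx}.\qed

\section{Connections with subgraphs of Kneser hypergraphs}\label{sec:kneser}
\subsection{From Kneser hypergraphs to $F_5$-free $3$-graphs}
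The following construction is the hypergraph version of Hajnal's construction from \cite{BBHLM}. As in \cite{LL}, we allow an arbitrary subgraph of the Kneser hypergraph and keep track of its order.

\begin{theorem}\label{thm-construction}
Let $0\leq s<N/12$, let $H$ be an $h$-vertex subgraph of $KG^3(N,\frac N3-s)$, and let $n\geq7\max\{h,N\}$. Then $H$ is contained in an $n$-vertex $F_5$-free $3$-graph $G$ with
\[
\delta(G)\geq\frac{3}{49}n^2-(h+N)n-\frac sNn^2 .
\]
\end{theorem}
\begin{proof}
Add to $H$ disjoint sets $U$, $W$, and $R$, where $|U|=|W|=N\lfloor\frac{3n}{7N}\rfloor$ and $R$ makes the total order $n$. Then $|U|\geq\frac37n-N$ and $|R|\geq\frac n7-h$. Split $U$ into equal parts $U_1,\dots,U_N$. Besides the edges of $H$, include all triples $uwr$ with $u\in U$, $w\in W$, and $r\in R$. Also include all triples $uwX$ with $X\in V(H)$, $w\in W$, and $u\in U_i$ for some $i\in X$.

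Vertices of $U\cup W$ have degree at least $|U||R|$, and all other vertices have degree at least $(\frac13-\frac sN)|U|^2$. This gives the bound on $\delta(G)$.

To exclude $F_5$, it suffices to check that the vertices completing any given pair to an edge form an independent set in the shadow. Note that two vertices of $H$ are adjacent in the shadow only if they are disjoint sets. A pair $uw$ with $u\in U_i$ and $w\in W$ is completed by the vertices of $R$ and by the sets $X\ni i$, and no two of these are adjacent. A pair with one vertex in $U\cup W$ and the other in $R\cup V(H)$ is completed only by vertices of $W$ or only by vertices of $U$. If two adjacent vertices completed a pair inside $H$, then $[N]$ would contain four disjoint sets, each of size greater than $N/4$. No other pair lies in an edge.
\end{proof}

\subsection{The extremal structure with large chromatic number}
We now show that every example near the threshold has this form. First observe that a partition satisfying Theorem~\ref{thm-structure}(ii) gives
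\begin{equation}\label{eq-chi}
\chi(G)\leq\max\{2,\chi(G[Z])+1\}.
\end{equation}
Indeed, color $G[Z]$ properly, give all of $R$ one color (an old one if $Z\neq\emptyset$), and give $U\cup W$ a new color.

\begin{proof}[Proof of Theorem~\ref{thm-structure}]
If no suitable constants exist, then there is a sequence of counterexamples $(G,f)$ with $\chi(G)\to\infty$ and $f=o(n^2)$. Let $U$, $W$, and $J$ be given by Theorem~\ref{thm-approx}, and put $P=U\times W$. Let $Z$ be the set of vertices of $J$ that have an $S$-neighbor in $J$, and let $R=J\setminus Z$. Since $U$ and $W$ are independent in $S$, this partition satisfies (ii). By \eqref{eq-chi}, $\chi(G[Z])\to\infty$. We show that (i) and (iii) hold as well, which is a contradiction.

Write
\[
|U|=\tfrac37n+\xi,\qquad|W|=\tfrac37n+\eta,\qquad z=|Z|,\qquad\Delta=|\xi|+|\eta|+z.
\]
A vertex $v\in Z$ has a neighbor in $J$. By Lemma~\ref{lem-links}(i) and Theorem~\ref{thm-approx}(b) applied to that neighbor,
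\begin{equation}\label{eq-twothirds}
|L(v)\cap P|\leq\bigl(\tfrac23+o(1)\bigr)|P|\qquad\text{for all }v\in Z.
\end{equation}
Hence Theorem~\ref{thm-approx}(c) gives $z=o(n)$, and so $\Delta=o(n)$. We shall also use the following consequence of Lemma~\ref{lem-links}(i):
\begin{equation}\label{eq-disjoint}
\text{if $x_1x_2x_3$ is an edge in $Z$, then the sets $L(x_i)\cap P$ are pairwise disjoint.}
\end{equation}

The degrees in $U$ and $W$ prevent these two parts from being too large.

\begin{claim}\label{claim-upper}
Both $3\xi+2\eta+z$ and $2\xi+3\eta+z$ are at most $7f/n+o(\Delta)$.
\end{claim}
\begin{proof}
An edge meeting $U$ consists either of a pair of $P$ and a vertex of $J$, or of a vertex of $U$ and two vertices of $Z$. By \eqref{eq-twothirds},
\[
|U|\,\delta(G)\leq|P|\Bigl(|J|-\frac z3+o(z)\Bigr)+|U|z^2 .
\]
Divide by $|U|$ and substitute $|J|=\frac n7-\xi-\eta$. This gives
\[
\frac{3}{49}n^2-f\leq\Bigl(\frac37n+\eta\Bigr)\Bigl(\frac n7-\xi-\eta-\frac z3\Bigr)+o(zn)
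=\frac{3}{49}n^2-\frac n7(3\xi+2\eta+z)+o(\Delta n).
\]
The other inequality follows by exchanging $U$ and $W$.
\end{proof}

The degrees in $Z$ prevent them from being too small. Here we use Lemma~\ref{lem-witness} a second time, now at the scale of $Z$.

\begin{claim}\label{claim-lower}
We have $-\xi-\eta\leq7f/n+o(\Delta)$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem-witness} with $A=Z$ and with $\e$ tending to $0$ slowly enough. We obtain an edge $x_1x_2x_3$ in $Z$ for which $\Gamma=\Gamma(x_1x_2x_3)$ and $M=M(x_1x_2x_3)$ satisfy
\[
\sum_{a\in Z\cap M}|L(a)\cap\Gamma|=o(zn^2).
\]
By \eqref{eq-disjoint} and Theorem~\ref{thm-approx}(b), $\Gamma$ contains all but $o(n^2)$ pairs of $P$. Using Theorem~\ref{thm-approx}(b) once more, we see that every term of the sum is at least $(\frac{3}{49}-o(1))n^2$. Therefore $|Z\cap M|=o(z)$.

A pair of $L(x_i)$ outside $P$ contains a vertex of $J$. This vertex is adjacent to $x_i$ in $S$, so it belongs to $Z\cap M$. Thus $|L(x_i)\setminus P|=o(zn)$ for each $i$. By \eqref{eq-disjoint},
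\[
\frac{9}{49}n^2-3f\leq3\delta(G)\leq|P|+o(zn)=\frac{9}{49}n^2+\frac37n(\xi+\eta)+o(\Delta n),
\]
as required.
\end{proof}

Let $\phi=7f/n+o(\Delta)$ be a nonnegative common upper bound for the three quantities in Claims~\ref{claim-upper} and~\ref{claim-lower}. Adding twice the inequality of Claim~\ref{claim-lower} to each inequality of Claim~\ref{claim-upper} gives $\xi+z\leq3\phi$ and $\eta+z\leq3\phi$. Adding Claim~\ref{claim-lower} once more gives $-\eta+z\leq4\phi$ and $-\xi+z\leq4\phi$. Hence $\Delta\leq8\phi=56f/n+o(\Delta)$, and so $\Delta\leq57f/n$. This proves (i).

For $x\in Z$, every pair of $L(x)\setminus P$ meets $Z$. Therefore
\[
|L(x)\cap P|\geq\delta(G)-zn\geq\frac{3}{49}n^2-58f.
\]
On the other hand, $N=|P|\leq\frac{9}{49}n^2+(\frac37+o(1))\Delta n\leq\frac{9}{49}n^2+25f$. It follows that $|L(x)\cap P|\geq\frac N3-70f>0$. Identify $P$ with $[N]$. By \eqref{eq-disjoint}, the map $x\mapsto L(x)\cap P$ is a homomorphism from $G[Z]$ to $KG^3(N,\frac N3-70f)$. This proves (iii).
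\end{proof}

\section{At and below the threshold $\frac{6}{49}$}\label{sec:threshold}
\subsection{A bound from the construction}
Alon, Frankl, and Lov\'asz \cite{AFL} determined the chromatic number of Kneser hypergraphs. We need a subgraph of polynomial order with large chromatic number. To find one, we run their equivariant argument on the configuration space used for splitting necklaces \cite{Alon}. The topological input is Dold's theorem; see also \cite[Section~6.2]{Mat}.

\begin{theorem}[\cite{Dold}]\label{thm-dold}
Let $\mathbb Z_3$ act freely on a $d$-connected simplicial complex $E$ and act freely and linearly on the sphere $S^d$. Then there is no continuous equivariant map $E\to S^d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Put $\ell=2t+3$ and $N=\lfloor n^{1/(2\ell+1)}\rfloor$. Let $H$ be the subgraph of $KG^3(N,\frac N3-2\ell)$ induced by those vertices that are unions of at most $\ell$ intervals of $[N]$. It has at most $(N+1)^{2\ell}=O(n/N)$ vertices. By Theorem~\ref{thm-construction}, $H$ lies in an $n$-vertex $F_5$-free $3$-graph with minimum degree at least $\frac{3}{49}n^2-O(n^2/N)$. Since $2\ell+1=4t+7$, it remains to show that $\chi(H)>t$.

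Fix a coloring of $V(H)$ with colors $1,\dots,t$. Divide $[0,1]$ into $N$ equal cells, and identify each subset of $[N]$ with the union of its cells. Let $\lambda$ denote Lebesgue measure. For measurable $A\subseteq[0,1]$, define $g_0(A)=\lambda(A)$ and
\[
g_c(A)=\min\{\lambda(X\setminus A):X\in V(H)\text{ has color }c\}\qquad(c\in[t]),
\]
with $g_c=1$ if color $c$ is unused.

Let $E$ be the join of $\ell$ copies of $\mathbb Z_3$. It is $(2t+1)$-connected and carries a free $\mathbb Z_3$-action. A point of $E$ describes a division of $[0,1]$ into $\ell$ consecutive intervals, with each interval of positive length assigned to an element of $\mathbb Z_3$. Let $A_i$ be the union of the intervals assigned to $i\in\mathbb Z_3$. The numbers $g_c(A_i)$ are continuous functions on $E$. For each $c\in\{0,\dots,t\}$, project the vector $(g_c(A_i))_{i\in\mathbb Z_3}$ orthogonally onto the plane of vectors with coordinate sum zero. This gives an equivariant map from $E$ to a $(2t+2)$-dimensional space, on whose unit sphere $\mathbb Z_3$ acts freely. By Theorem~\ref{thm-dold}, the map has a zero.

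At this zero, $g_c(A_i)$ does not depend on $i$, for any $c$. In particular, $\lambda(A_0)=\frac13$. The cells lying inside one of the intervals of $A_0$ form a union of at most $\ell$ intervals of $[N]$, and there are at least $\frac N3-2\ell$ of them. So they form a vertex of $H$, of color $c$ say, and $g_c(A_0)=0$. Hence each $A_i$ contains a vertex of color $c$, up to a null set. These three vertices are pairwise disjoint and form a monochromatic edge.
\end{proof}

\subsection{Large minimum degree and bounded chromatic number}
Let $K$ and $\e_0$ be the constants of Theorem~\ref{thm-structure}. By enlarging $K$, we may assume that $K\geq\max\{3,1/\e_0\}$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that $G$ is an $n$-vertex $F_5$-free $3$-graph with $\delta(G)\geq\frac{6}{49}\binom n2$ and $\chi(G)>K$. Then $n>1/\e_0$, so Theorem~\ref{thm-structure} applies with $f=\frac{3}{49}n$. It gives $|Z|\leq\frac{180}{49}<4$. Hence $\chi(G[Z])\leq2$, and \eqref{eq-chi} gives $\chi(G)\leq3$, a contradiction. This proves the second assertion, and with it $\delta_\chi(F_5)\leq\frac{6}{49}$. The reverse inequality is due to \cite{BBHLM} and also follows from Theorem~\ref{thm-lower}.
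\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-below}]
Let $G$ satisfy the hypotheses, and assume that $\chi(G)>K$. Apply Theorem~\ref{thm-structure} with $f=n^{2-\gamma}$. Then $|Z|\leq60n^{1-\gamma}$, and there is a homomorphism $\varphi$ from $G[Z]$ to $KG^3(N,\frac N3-70f)$ with $N=\Theta(n^2)$. For each edge of $G[Z]$, the images of its three vertices cover all but at most $210f$ points of $[N]$. The uncovered proportion is therefore $O(n^{-\gamma})$.

Put $q=\lfloor3/\gamma\rfloor-2\geq1$, so that $\gamma q>3(1-\gamma)$. Choose $p_1,\dots,p_q\in[N]$ independently and uniformly. The expected number of edges of $G[Z]$ whose images cover none of these points is $O(n^{3(1-\gamma)-\gamma q})=o(1)$. So we may fix a choice for which there is no such edge.

Color $x\in Z$ by the least $i$ with $p_i\in\varphi(x)$, and by $0$ if there is none. Given an edge, take the least $i$ for which $p_i$ is covered by its images. Since the images are disjoint, exactly one vertex of the edge has color $i$. Thus $\chi(G[Z])\leq q+1$, and \eqref{eq-chi} gives $\chi(G)\leq q+2=\lfloor3/\gamma\rfloor$.
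\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The proof of Theorem~\ref{thm-construction} shows that the $3$-graphs constructed there are cancellative. Since every cancellative $3$-graph is $F_5$-free, all four theorems of the introduction hold for cancellative $3$-graphs as well.

Let $s_t(n)$ be the difference between $\frac{3}{49}n^2$ and the largest minimum degree of an $n$-vertex $F_5$-free $3$-graph with chromatic number greater than $t$. Theorems~\ref{thm-lower} and~\ref{thm-below} show that, for every fixed $t\geq K$,
\[
n^{2-\frac{3}{t+1}-o(1)}\leq s_t(n)\leq O\bigl(n^{2-\frac{1}{4t+7}}\bigr).
\]
We do not know the correct exponent. In view of Theorems~\ref{thm-structure} and~\ref{thm-construction}, this is closely tied to the least order of a subgraph of a Kneser hypergraph with given chromatic number.

Our proof does not give an explicit value of $K$. For graphs, the corresponding constant is $4$ by \cite{BT,LL}, and it would be interesting to have an equally precise statement here.

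\begin{problem}
Find the least $k$ such that, for all large $n$, every $n$-vertex $F_5$-free $3$-graph with minimum degree at least $\frac{3}{49}n^2$ is $k$-colorable.
\end{problem}

The proof of Lemma~\ref{lem-witness} is not specific to uniformity three, but Claims~\ref{claim-K4} and~\ref{claim-K3} are. This leaves the following question.

\begin{problem}
Determine the chromatic threshold of the family of cancellative $r$-uniform hypergraphs for $r\geq4$.
\end{problem}

\begin{thebibliography}{99}
\small
\bibitem{ABGKM} P. Allen, J. B\"ottcher, S. Griffiths, Y. Kohayakawa, and R. Morris, The chromatic thresholds of graphs, \emph{Adv. Math.} 235 (2013), 261--295.

\bibitem{Alon} N. Alon, Splitting necklaces, \emph{Adv. Math.} 63 (1987), 247--253.

\bibitem{AFL} N. Alon, P. Frankl, and L. Lov\'asz, The chromatic number of Kneser hypergraphs, \emph{Trans. Amer. Math. Soc.} 298 (1986), 359--370.

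\bibitem{AES} B. Andr\'asfai, P. Erd\H{o}s, and V. T. S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BBHLM} J. Balogh, J. Butterfield, P. Hu, J. Lenz, and D. Mubayi, On the chromatic thresholds of hypergraphs, \emph{Combin. Probab. Comput.} 25 (2016), 172--212.

\bibitem{Bol} B. Bollob\'as, Three-graphs without two triples whose symmetric difference is contained in a third, \emph{Discrete Math.} 8 (1974), 21--24.

\bibitem{BT} S. Brandt and S. Thomass\'e, Dense triangle-free graphs are four-colorable: a solution to the Erd\H{o}s--Simonovits problem, manuscript.

\bibitem{zero} \emph{A characterization of uniform hypergraphs having chromatic threshold $0$}, arXiv:2612.14146, 2026.

\bibitem{Dold} A. Dold, Simple proofs of some Borsuk--Ulam results, \emph{Contemp. Math.} 19 (1983), 65--69.

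\bibitem{ES} P. Erd\H{o}s and M. Simonovits, On a valence problem in extremal graph theory, \emph{Discrete Math.} 5 (1973), 323--334.

\bibitem{FF} P. Frankl and Z. F\"uredi, A new generalization of the Erd\H{o}s--Ko--Rado theorem, \emph{Combinatorica} 3 (1983), 341--349.

\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999), 175--220.

\bibitem{KM} P. Keevash and D. Mubayi, Stability theorems for cancellative hypergraphs, \emph{J. Combin. Theory Ser. B} 92 (2004), 163--175.

\bibitem{KLS} J. Kim, H. Liu, C. Shangguan, G. Wang, Z. Wu, and Y. Xue, Stability with minuscule structure for chromatic thresholds, arXiv:2506.14748, 2025.

\bibitem{LL} J. Li and X. Li, Bounded chromatic number of graphs with small clique number and large minimum degree, arXiv preprint, September 2026.

\bibitem{LM} X. Liu and D. Mubayi, The feasible region of hypergraphs, \emph{J. Combin. Theory Ser. B} 148 (2021), 23--59.

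\bibitem{LRW} X. Liu, S. Ren, and J. Wang, Andr\'asfai--Erd\H{o}s--S\'os theorem for the generalized triangle, arXiv preprint, 2024.

\bibitem{Luc} T. \L uczak, On the structure of triangle-free graphs of large minimum degree, \emph{Combinatorica} 26 (2006), 489--493.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Tho} C. Thomassen, On the chromatic number of triangle-free graphs of large minimum degree, \emph{Combinatorica} 22 (2002), 591--596.
\end{thebibliography}

\end{document}
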